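# Tight Convergence Bounds for Best-Response Dynamics in Tullock Contests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh proved that best-response dynamics with uniformly random movers reaches an $\epsilon$-equilibrium of a Tullock contest with $n\ge3$ identical convex costs in $O(n^2\log n\cdot\log\frac{n}{\epsilon\delta})$ steps with probability $1-\delta$, apart from a term depending on the starting point. We show that the true worst-case bound is $\Theta(n\log\frac n{\epsilon\delta})$. More generally, we determine the convergence time in his random-selection model up to an absolute constant, jointly in all five parameters. Our upper bound also allows a constant amount of heterogeneity in the costs. For arbitrary convex costs, we prove almost sure geometric convergence whenever every agent's equilibrium share is below one half. We also strengthen the lower bound for optimal schedules and settle Ghosh's question on the discounted-sum dynamics.

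## 1. Model and results

### The model

There are $n\ge3$ agents. Agent $i$ has a convex, differentiable, strictly increasing cost $c_i$ on $[0,\infty)$, with $c_i(0)=0$. For a profile $x\in\mathbb R_{\ge0}^n$, write $s=\sum_jx_j$, and call $v_i=s-x_i$ the *input* of agent $i$. Her utility from output $y$ against input $v$ is
$$u_i(y,v)=\frac{y}{y+v}-c_i(y).$$
Her *regret* is $\sup_yu_i(y,v_i)-u_i(x_i,v_i)$. As in [G], $x$ is an *$\epsilon$-equilibrium* if $u_i(x_i,v_i)\ge(1-\epsilon)\sup_yu_i(y,v_i)$ for all $i$.

For $v>0$, the best response $b_i(v)$ is unique and continuous in $v$. It is characterized by
$$\frac{v}{(v+b_i(v))^2}\le c_i'(b_i(v)),\quad\text{with equality if }b_i(v)>0.\tag{1}$$

Define the *scale* $m_i>0$ of agent $i$ by $4m_ic_i'(m_i)=1$. Choose the unit of output so that $\min_im_i=1$, and put $M=\max_im_i$. Identical costs give $M=1$. Following [G], we set $b_i(0)=a$ for a fixed $a\in(0,1]$.

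An equilibrium $x^*$ exists by the share-function argument [CH]. For $S>0$, let $\theta_i(S)\in[0,1)$ solve $1-\theta=Sc_i'(\theta S)$, and put $\theta_i(S)=0$ if there is no solution. This function is continuous, with limit $1$ at $0$ and limit $0$ at infinity. Choose $s^*$ with $\sum_i\theta_i(s^*)=1$. Then $x_i^*=s^*\theta_i(s^*)$ satisfies (1). We write $\theta_i=x_i^*/s^*$ for the equilibrium shares and $v_i^*=s^*-x_i^*>0$.

At each time $t=0,1,\dots$, one agent replaces her output by her best response, turning $x_t$ into $x_{t+1}$. For $0<L\le1/n$, a selection rule is *$L$-fair* if, given the history, every agent except possibly the previous mover is chosen with probability at least $L$. Uniform selection has $L=1/n$.

The starting point enters through one parameter $\gamma$. If the costs are identical, let $\mathcal A$ be the set of initial outputs exceeding $M$. Otherwise, let $\mathcal A$ be the set of all sums of initial outputs over groups of agents in which some initial output exceeds $M$. Then $\gamma=\gamma(x_0)$ is the smallest positive number among
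$$\tfrac14,\qquad a,\qquad x_{0,i},\qquad b_i(A)\qquad(i\in[n],\ A\in\mathcal A).$$
It plays the role of the parameter $\gamma$ in [G]. The unit of output there differs from ours by a factor of at most $n$, which does not affect the bounds.

### Previous results

For identical convex costs that are $K$-Lipschitz near equilibrium, the best upper bound I know of is the main theorem of Ghosh [G]:
$$O\Big(\frac1{nL}\log\log\frac1\gamma+\frac{\log n}{L^2}\log\frac{nK}{\epsilon\delta}\Big).$$
His lower bound is
$$\Omega\Big(\log\log\frac1\gamma+\frac1L\log(n\delta)+\frac{\log(1/\epsilon)}{\log n}\Big).$$
For the best possible schedule, leaving aside the $\gamma$ term, he proves $O(n\log\frac{nK}\epsilon)$ and $\Omega(n+\frac{\log(1/\epsilon)}{\log n})$.

For identical *linear* costs and uniform selection, Ghosh and Goldberg [GG] prove $O(\log\log\frac1\gamma+n\log\frac n{\epsilon\delta})$. They report simulations suggesting that this is tight. Their general bound requires all selection probabilities to be bounded away from $1/2$ from below.

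Both papers show that the dynamics can cycle when costs differ, and both leave the case of almost identical costs open. With different costs, convergence is known for continuous-time and small-step dynamics [EGG]. There are also convergence results for random better replies in aggregative games [DM].

### New results

Put
$$T^*(\gamma)=\frac1{nL}\log_2\log_2\frac1\gamma+\frac1L\ln\frac n{\epsilon\delta}.$$
Throughout, $C$ and $c$ denote positive absolute constants.

**Theorem 1 (upper bound).** Suppose $M\le4/3$. Take any $x_0$, any $L$-fair rule and any $\epsilon,\delta\in(0,1)$. With probability at least $1-\delta$, for all $t\ge C\,T^*(\gamma(x_0))$:

- $\|x_t-x^*\|_1\le\epsilon$, and every regret is at most $\epsilon$;
- if the costs are identical, $x_t$ is an $\epsilon$-equilibrium.

This removes a factor $(\log n)/L\ge n\log n$ from the main term of [G], as well as the dependence on $K$. It also answers the question about almost identical costs for $n\ge3$, with a tolerance independent of $n$. For example, it covers $c_i(y)=\alpha_iy^r$, $r\ge1$, whenever $\max\alpha_i/\min\alpha_i\le(4/3)^r$.

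**Theorem 2 (matching lower bound).** Let $c_i(y)=y/4$ for all $i$. Let $n\ge3$, $L\le1/n$, $\epsilon\le1/4$, $\delta\le1/2$ and $0<g\le\min(a,1/4)$. There are a start with $\gamma(x_0)\ge g$ and an $L$-fair rule such that, with probability greater than $\delta$, no $x_t$ with $t\le c\,T^*(g)$ is an $\epsilon$-equilibrium. The rule depends only on the current profile, and it is uniform selection when $L=1/n$.

**Theorem 3 (all schedules).** In the same contest, for every $\epsilon\le1/4$, there is a start $x_0\in[\frac1{8n},5]^n$ from which every schedule needs at least
$$c\Big(n+\frac{n\log(1/\epsilon)}{\log n}\Big)$$
moves to reach an $\epsilon$-equilibrium.

This improves the $\epsilon$ term of [G] by a factor $n$. It is within $O(\log n)$ of the upper bound for optimal schedules.

**Theorem 4 (arbitrary costs).** Let $M$ be arbitrary, and suppose $\theta_i<1/2$ for all $i$. From every start and under every $L$-fair rule, almost surely $\|x_t-x^*\|_2\le Ze^{-Lt/4}$ for all $t$, where $Z$ is a finite random variable.

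Theorem 5, on the discounted-sum dynamics, is stated in Section 7.

**Method and credit.** Tullock best responses are not monotone. We replace them by monotone envelopes and use the potential that Huang [H] and Dubey, Haimanko and Zapechelnyuk [DHZ] introduced for monotone aggregative games. We analyze it in the style of randomized coordinate descent [RT], an approach that [GG] applied to a different potential for linear costs. We then show that the true dynamics quickly becomes trapped in a region where it agrees with the envelopes. The warm-up by repeated square roots follows [GG, G].

## 2. Best responses

Write $S_i(v)=v+b_i(v)$ for the total output after agent $i$ responds to $v$.

**Lemma 1.** For $v>0$:

(a) $b_i(v)\le m_i$ and $S_i(v)\ge2\sqrt{m_iv}\ge2\sqrt v$. In particular, $b_i(m_i)=m_i$; also $b_i(v)>v$ if $v<m_i$, and $b_i(v)\ge\sqrt v$ if $v\le1$.

(b) $b_i$ is nonincreasing on $[m_i,\infty)$.

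(c) $b_i(v)-b_i(w)\le(w-v)/2$ for $w>v$. In particular, $S_i$ is increasing.

*Proof.* (a) For $y>m_i$ we have $v/(v+y)^2\le1/(4y)<c_i'(y)$, so $b_i(v)\le m_i$. Then (1) gives $v/S_i(v)^2\le c_i'(m_i)=1/(4m_i)$.

(b) For $y\le m_i\le v$, the marginal utility $v/(v+y)^2-c_i'(y)$ is nonincreasing in $v$. It is also strictly decreasing in $y$.

(c) We may assume $b_i(v)>b_i(w)$. By (1),
$$\frac v{S_i(v)^2}=c_i'(b_i(v))\ge c_i'(b_i(w))\ge\frac w{S_i(w)^2}.$$
Hence $S_i(w)-S_i(v)\ge S_i(w)(1-\sqrt{v/w})\ge w-\sqrt{vw}\ge(w-v)/2$. ∎

## 3. The potential

Let $\tilde b_i(v)=b_i(\max(v,m_i))$ for $v\in\mathbb R$. By Lemma 1, this function is nonincreasing and $\frac12$-Lipschitz, with values in $[0,M]$. For $y\in[0,M]$ and $v\in[0,nM]$, define
$$D_i(y,v)=\max_{-2M\le w\le(n+2)M}\ \int_v^w(\tilde b_i(r)-y)\,dr .$$
It is continuous, it is convex in $y$, and
$$D_i(y,v)=D_i(y,0)+vy-\int_0^v\tilde b_i(r)\,dr.\tag{2}$$
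With $h=\tilde b_i(v)-y$, we have
$$h^2\le D_i(y,v)\le(n+2)M|h|.\tag{3}$$
For the lower bound, take $w=v+2h$. By the Lipschitz property, the integral is at least $2h^2-h^2$. For the upper bound, monotonicity shows that every integral is at most $(w-v)h$.

On $[0,M]^n$, define
$$q(x)=\sum_{i<j}x_ix_j,\qquad\Phi(x)=q(x)+\sum_iD_i(x_i,0),\qquad\Psi(x)=\Phi(x)-\Phi(x^*).$$
By (2), changing $x_i$ to $y$ changes $\Psi$ by
$$D_i(y,v_i)-D_i(x_i,v_i).\tag{4}$$
Call $x\in[0,M]^n$ *regular* if $v_i\ge m_i$ for all $i$.

**Lemma 2.** Suppose $x^*$ is regular. For every $x\in[0,M]^n$,
$$\tfrac12\|x-x^*\|_2^2\le\Psi(x)\le2n^2M^2\qquad\text{and}\qquad\Psi(x)\le2\sum_iD_i(x_i,v_i).$$
If $x_t$ is regular, then $\Psi(x_{t+1})\le\Psi(x_t)$, and under an $L$-fair rule
$$\mathbb E[\Psi(x_{t+1})\mid\text{history}]\le(1-L/2)\,\Psi(x_t).\tag{5}$$

*Proof.* Let $z=x-x^*$. Expanding $q$ around $x^*$ and around $x$ gives
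$$q(x)-q(x^*)=\sum_iv_i^*z_i+q(z)=\sum_iv_iz_i-q(z).$$
Since $x^*$ is regular, $x_i^*=\tilde b_i(v_i^*)$, so $D_i(x_i^*,v_i^*)=0$. Using (2), we obtain
$$\Psi(x)=q(z)+\sum_iD_i(x_i,v_i^*),\tag{6}$$
$$\Psi(x)=-q(z)+\sum_i\big[D_i(x_i,v_i)-D_i(x_i^*,v_i)\big].\tag{7}$$
Also $q(z)=\frac12(\sum_i z_i)^2-\frac12\|z\|_2^2\ge-\frac12\|z\|_2^2$. So (3) and (6) give
$$\tfrac12\|z\|_2^2\le\Psi(x)\le\tbinom n2M^2+n(n+2)M^2\le2n^2M^2.$$

Put $y_i=\tilde b_i(v_i)$. By (3),
$$-q(z)\le\tfrac12\sum_iz_i^2\le\sum_i\big[(x_i-y_i)^2+(y_i-x_i^*)^2\big]\le\sum_i\big[D_i(x_i,v_i)+D_i(x_i^*,v_i)\big].$$
Substituting into (7) gives $\Psi(x)\le2\sum_iD_i(x_i,v_i)$.

At a regular profile, a move by $i$ lowers $\Psi$ by exactly $D_i(x_i,v_i)\ge0$, by (3) and (4). This quantity is zero for the previous mover. So the expected decrease is at least $L\sum_iD_i(x_i,v_i)\ge L\Psi/2$. ∎

## 4. Proof of Theorem 1

In this section $M\le4/3$. A move is *fresh* if its mover did not make the preceding move. A move that is not fresh has the same input as the preceding move and changes nothing. A *cover* is a time interval in which every agent moves. After the first cover, the profile stays in $[0,M]^n$.

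### Inputs become large

**Lemma 3.** Let $R=\lceil\log_2\log_2(1/\gamma)\rceil+1$. After a cover followed by $R$ fresh moves, every move has input at least $1/2$.

*Proof.* Let $w_t$ be the input of move $t$. Among agents whose initial output exceeds $M$, let $k$ be the last to make her first move, and let $\tau$ be the time of that move. If there is no such agent, put $\tau=0$.

We claim that $w_\tau=0$ or $w_\tau\ge\gamma$. This is clear if $\tau=0$, so let $\tau>0$. Every move before $\tau$ has input at least $x_{0,k}>M$.

*Identical costs.* Write $b=b_i$ and $S=S_i$. If $b(x_{0,k})=0$, all moves before $\tau$ produce $0$ by Lemma 1(b). Then $w_\tau$ is a sum of initial outputs. Otherwise, by Lemma 1(c),
$$w_\tau=S(w_{\tau-1})-x_{0,k}\ge b(x_{0,k})\ge\gamma.$$

*General costs.* For $t\le\tau$, let $A_t\in\mathcal A$ be the total output in $x_t$ of the agents who have not yet moved. Let $P_t$ be the total output of the others. We show by induction that $P_t=0$ or $P_t\ge\gamma$, starting from $P_0=0$.

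If $j$ moves at time $t<\tau$, then $w_t\ge A_{t+1}$. Hence
$$P_{t+1}=S_j(w_t)-A_{t+1}\ge b_j(A_{t+1}).$$
If $b_j(A_{t+1})>0$, this is at least $\gamma$. Otherwise, every move of $j$ up to and including time $t$ had input at least $A_{t+1}>M$ and so produced $0$. In that case $P_{t+1}=P_t$. Finally, $w_\tau$ is $P_\tau$ plus a sum of initial outputs. This proves the claim.

Now consider a fresh move $t>\tau$, and let $j$ be the preceding mover. All outputs are at most $4/3$, so
$$w_t\ge\max\{b_j(w_{t-1}),\ S_j(w_{t-1})-4/3\}.$$
By Lemma 1(a), this gives:

- $w_t\ge a\ge\gamma$ if $w_{t-1}=0$;
- $w_t\ge\sqrt{w_{t-1}}$ if $0<w_{t-1}\le1$;
- $w_t\ge2/3$ if $w_{t-1}\ge1$.

So the $r$th fresh move after $\tau$ has input at least $\min(\gamma^{2^{1-r}},1/2)$. This equals $1/2$ for $r\ge R$. ∎

### A trapping region

Call a pair $\{k,l\}$ of distinct agents *good* if $s-x_k-x_l\ge1/2$. Define
$$\mathcal R=\{x\in[0,M]^n:\ \text{all pairs are good, and }v_i\ge4/3\text{ for all }i\}.$$
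Every profile in $\mathcal R$ is regular.

**Lemma 4.** Suppose agent $j$ moves from a profile in $[0,M]^n$ with input $v\ge1/2$. After the move:

(a) every pair not containing $j$ is good, and every pair containing $j$ keeps its status;

(b) if $\{i,j\}$ is good, then $v_i\ge4/3$.

*Proof.* (a) If $j\in\{k,l\}$, then $s-x_k-x_l$ does not change. Otherwise $x_k+x_l\le\min(v,8/3)$, so after the move
$$s-x_k-x_l\ge2\sqrt v-\min(v,8/3).$$
The right side is concave on $[1/2,8/3]$ and increasing afterwards. Its values at $1/2$ and $8/3$ are $0.91\ldots$ and $0.59\ldots$, both above $1/2$.

(b) Goodness means $v\ge x_i+1/2$. So $v_i=S_j(v)-x_i\ge2\sqrt{x_i+1/2}-x_i$. This is concave in $x_i\in[0,4/3]$. Its endpoint values are $1.41\ldots$ and $1.37\ldots$, both above $4/3$. ∎

A move does not change the mover's own input. So Lemma 4 shows that $\mathcal R$ is invariant.

Once the conclusion of Lemma 3 holds, two more covers bring the profile into $\mathcal R$. Indeed, since $n\ge3$, the first cover makes every pair good, and pairs then stay good. From then on, every agent other than the previous mover has input at least $4/3$. After the next fresh move, the mover does too.

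Apply this to the constant trajectory at $x^*$ under round-robin selection. It gives $x^*\in\mathcal R$, so Lemma 2 applies.

### Counting steps

Divide the process into six consecutive stages:

1. a cover;
2. $R$ fresh moves;
3. a cover;
4. a cover;
5. waiting until $\Psi\le\epsilon^2/(2n)$;
6. a cover.

We bound the length of each stage, conditionally on the past, with failure probability at most $\delta/6$.

*Covers.* An agent is missed in $t+1$ consecutive steps with probability at most $(1-L)^t$. By a union bound, $O(L^{-1}\log(n/\delta))$ steps suffice.

*Stage 2.* Each move is fresh with conditional probability at least $p=(n-1)L$. The number $F$ of fresh moves in $t$ steps therefore satisfies $\mathbb Ee^{-F}\le e^{-pt/2}$. Hence $\Pr(F<R)\le e^{R-pt/2}$, and $O((R+\log(1/\delta))/(nL))$ steps suffice.

*Stage 5.* The profile stays in $\mathcal R$, and initially $\Psi\le4n^2$. By (5) and Markov's inequality, this stage lasts more than $t$ steps with probability at most $8n^3\epsilon^{-2}e^{-Lt/2}$. So $O(L^{-1}\log\frac n{\epsilon\delta})$ steps suffice.

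The total is $O(T^*(\gamma))$. Since $\Psi$ never increases on $\mathcal R$, we have $\|x_t-x^*\|_1\le\sqrt{2n\Psi(x_t)}\le\epsilon$ at all times after stage 5.

### From distance to regret

Since $y/(y+v)^2\le1/(4v)$,
$$|u_i(y,v)-u_i(y,w)|\le|v-w|/4\qquad(y\ge0,\ v,w\ge1).\tag{8}$$
After stage 6, each $x_i$ is a best response to an earlier input $w\ge1$. Both $w$ and the current input $v_i$ are within $\epsilon$ of $v_i^*$. Applying (8) twice, the regret is at most $|v_i-w|/2\le\epsilon$.

For the multiplicative statement, convexity and (1) give
$$u_i(x_i^*,v_i^*)\ge\theta_i-x_i^*c_i'(x_i^*)=\theta_i^2.$$
With identical costs, $\theta_i=1/n$. Run the argument with $\epsilon'=\epsilon/(2n^2)$, which changes $T^*$ by at most a constant factor. By (8), each agent's best attainable utility is at least $n^{-2}-\epsilon'/4\ge1/(2n^2)$. Her regret is at most $\epsilon/(2n^2)$, so the profile is an $\epsilon$-equilibrium. ∎

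## 5. Lower bounds

Let $c_i(y)=y/4$. Then $M=1$, $b(v)=2\sqrt v-v$ on $(0,4]$, and $b(v)=0$ for $v\ge4$. For $0<v_i\le4$, direct calculation gives
$$\max_yu_i(y,v_i)=\Big(1-\frac{\sqrt{v_i}}2\Big)^2,\qquad\text{regret of }i=\frac{(x_i-b(v_i))^2}{4s}.\tag{9}$$

Let
$$\Sigma_j=\{x\in\mathcal R:\ s\le4,\ x_j=b(v_j)\},\qquad\Sigma=\bigcup_j\Sigma_j.$$
A move by $i$ maps $\Sigma$ into $\Sigma_i$, because $\mathcal R$ is invariant and the new total is $2\sqrt{v_i}\le4$. On $\Sigma$, all inputs lie in $[4/3,4]$, where
$$1/8\le-b'(v)\le1/2.\tag{10}$$
Define the *spread* $\omega(x)=\max_ix_i-\min_ix_i$. For each profile, fix distinct agents $p$ and $r$ holding the maximum and the minimum, respectively.

**Lemma 5.** Let $x\in\Sigma$.

(a) A move by $p$ or $r$ leaves spread at least $\omega(x)/8$. No other move decreases the spread.

(b) If $x$ is an $\epsilon$-equilibrium, then $\omega(x)\le16\sqrt\epsilon$.

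*Proof.* (a) Let $x\in\Sigma_j$. Since $v_i-v_j=x_j-x_i$, (10) gives
$$b(v_i)=(1-\beta)x_j+\beta x_i\qquad\text{for some }\beta\in[1/8,1/2].$$
For $i=p$, this gives $b(v_p)-x_r\ge\beta(x_p-x_r)$. The case $i=r$ is symmetric. Other moves leave $x_p$ and $x_r$ unchanged.

(b) By (10), $|b(v_p)-b(v_r)|\le\omega/2$. So $|x_i-b(v_i)|\ge\omega/4$ for some $i\in\{p,r\}$. By (9), her regret is at least $\omega^2/256$. Utilities are at most $1$, so regrets in an $\epsilon$-equilibrium are at most $\epsilon$. ∎

### Proof of Theorem 2

We give three constructions. Each has $\gamma(x_0)\ge g$, and each uses uniform selection when $L=1/n$.

**(i) The term in $n$ and $\delta$.** Start at $(5,\dots,5)$. Choose each of the agents $2,\dots,n$ with probability $L$, and agent 1 otherwise. An agent who has not moved has negative utility, which rules out an $\epsilon$-equilibrium.

Let $N$ count the agents among $2,\dots,n$ who have not moved in $t$ steps. Its mean is $\lambda=(n-1)(1-L)^t$. Since $1-2L\le(1-L)^2$, we have $\mathbb EN^2\le\lambda+\lambda^2$. By Cauchy–Schwarz, $\Pr(N>0)\ge\lambda/(1+\lambda)$. Now let
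$$t\le T_1:=\frac1{2L}\ln\frac{n-1}{2\delta}.$$
The bound $1-L\ge e^{-3L/2}$ gives $\lambda>2\delta$, so $\Pr(N>0)>\delta$.

**(ii) The term in $g$.** Use the same rule and start at $(g,g,0,\dots,0)$. The total stays below $4$, and at least two outputs stay positive.

A profile with $s\le1/4$ is not an $\epsilon$-equilibrium. Its smallest agent earns at most $1/3$, whereas by (9) she could earn at least $9/16$, and $\frac34\cdot\frac9{16}>\frac13$.

A fresh move replaces $s/4$ by at most $\sqrt{s/4}$. After $F$ fresh moves, therefore, $s/4\le g^{2^{-F}}$. With $\ell=\log_2\log_2(1/g)$, reaching $s>1/4$ requires $F>\ell-2$.

Let $N$ now count moves by agents other than 1. Every fresh move after the first is such a move or follows one, so $F\le1+2N$. In $t$ steps, $\mathbb EN\le nLt$. If $\ell>3$, Markov's inequality shows that, with probability at least $3/4$, no $\epsilon$-equilibrium occurs by time
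$$T_2:=\frac{\ell-3}{8nL}.$$

**(iii) The term in $\epsilon$.** Start at $(1,1,2\sqrt2-2,0,\dots,0)\in\Sigma_3$. Its spread exceeds $1/8$. Choose each of the current agents $p,r$ with probability $L$, and each other agent with probability $(1-2L)/(n-2)\ge L$.

Let $H$ count the steps, among the first $t$, in which the current $p$ or $r$ is chosen. Then $\mathbb EH=2Lt$. By Lemma 5, reaching an $\epsilon$-equilibrium by time $t$ requires $8^{-1-H}\le16\sqrt\epsilon$, that is,
$$H\ge\frac{\log_2(1/\epsilon)-14}6.$$
If the right side is positive, Markov's inequality shows that, with probability at least $3/4$, no $\epsilon$-equilibrium occurs by time
$$T_3:=\frac{\log_2(1/\epsilon)-14}{48L}.$$

Finally, $T_1\ge cL^{-1}\ln(n/\delta)\ge c/L$. This absorbs the constants subtracted in $T_2$ and $T_3$, so $T^*(g)\le C\max(T_1,T_2,T_3)$. Choose the construction that attains the maximum. ∎

### Proof of Theorem 3

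Parametrize $\Sigma_j$ by the $n-1$ coordinates other than $x_j$, and use Lebesgue measure in these coordinates.

*One move shrinks measure by a factor of at most $8$.* A move by $j$ fixes $\Sigma_j$ pointwise. A move by $i\ne j$ maps $\Sigma_j$ into $\Sigma_i$. In our coordinates, it keeps the $n-2$ common coordinates, whose sum we call $d$, and replaces the coordinate $x_i$ by $x_j=b(x_i+d)$. By (10) and Fubini's theorem, the preimage of a set of measure $\mu$ has measure at most $8\mu$.

*The target is small.* Let $\xi=4(n-1)/n^2$, so that $b((n-1)\xi)=\xi$ and $(n-1)\xi\in[4/3,4]$. Every $x\in\Sigma_j$ satisfies $\min_ix_i\le\xi\le\max_ix_i$. Indeed, if all coordinates exceeded $\xi$, then $x_j=b(v_j)<\xi$, a contradiction; the other case is symmetric. By Lemma 5(b), the $\epsilon$-equilibria in $\Sigma_j$ have measure at most $(32\sqrt\epsilon)^{n-1}$.

*There are many starts.* Take $x_1,x_2\in[3/4,1]$, take $x_i\in[\frac1{8n},\frac1{4n}]$ for $i\ge4$, and put $x_3=b(v_3)$. Then $v_3\in[3/2,9/4]$ and $x_3\in[3/4,1]$. These profiles lie in $\Sigma_3$ and have measure at least $(8n)^{-(n-1)}$.

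There are at most $\sum_{t\le T}(n-1)^t\le n^T$ schedules of length at most $T$ that do not begin with agent 3 and have no immediate repetitions. If every one of these starts can reach an $\epsilon$-equilibrium within $T$ moves, then
$$(8n)^T(32\sqrt\epsilon)^{n-1}\ge(8n)^{-(n-1)}.$$
This implies
$$T\ge\frac{(n-1)\ln(1/\epsilon)}{2\ln(8n)}-3n.$$
The start $(5,\dots,5)$ needs at least $n$ moves. Since $\max(n,X-3n)\ge(n+X)/5$ for all $X$, the theorem follows. ∎

## 6. Proof of Theorem 4

Since $x_i^*<v_i^*$, Lemma 1(a) gives $v_i^*>m_i$ and $s^*\ge2\sqrt{m_iv_i^*}>2m_i$. Thus $s^*>2M$, and Lemma 2 applies.

Choose $\rho>0$ so small that every profile in
$$\mathcal U=\{x\in[0,M]^n:\Psi(x)<\rho\}$$
is regular. By Lemma 2, $\mathcal U$ is invariant. If the process enters $\mathcal U$ at time $\tau$, then $(1-L/2)^{-t}\Psi(x_{\tau+t})$ is a nonnegative supermartingale. It is almost surely bounded, which gives the claimed rate.

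It remains to show that $\mathcal U$ is reached almost surely. Let $\mathcal K=\{x\in[0,M]^n:s\ge1\}$.

**Step 1. At every $x\in\mathcal K\setminus\mathcal U$, some agent has $x_i\le v_i$ and $x_i\ne b_i(v_i)$.**

Suppose not. If $x_i\le v_i$ for all $i$, then everyone is best responding. By Lemma 1(a), $x$ is regular. So every $D_i(x_i,v_i)$ vanishes, and Lemma 2 gives $\Psi(x)=0$, a contradiction.

Otherwise, some agent $k$ has $x_k>s/2$. Then $s<2M<s^*$, and all other agents are best responding. If some $i\ne k$ had $x_i/s<\theta_i$, then $x_i<x_i^*$, and (1) would give
$$\frac{1-x_i/s}{s}\le c_i'(x_i)\le c_i'(x_i^*)=\frac{1-\theta_i}{s^*}.$$
This is impossible, since the left side has a larger numerator and a smaller denominator. So $x_i/s\ge\theta_i$ for all $i\ne k$. Summing gives $1-x_k/s\ge1-\theta_k>1/2$, again a contradiction.

**Step 2. That agent's move strictly lowers $\Psi$ and gives a total above $1$.**

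We have $v_i\ge s/2\ge1/2$, so the new total is at least $\sqrt2$. If $v_i\ge m_i$, the decrease follows from (3) and (4). If $v_i<m_i$, then
$$x_i\le v_i<b_i(v_i)\le m_i=\tilde b_i(v_i).$$
The convex function $D_i(\cdot,v_i)$ is positive at $x_i$ and zero at $m_i$. It is therefore strictly smaller at $b_i(v_i)$ than at $x_i$, and (4) gives the decrease.

**Step 3. From $\mathcal K$, the set $\mathcal U$ is reached with probability bounded below.**

By continuity, the agent from Step 1 also works in a neighborhood of $x$. Since $\mathcal K\setminus\mathcal U$ is compact, there is $\kappa>0$ such that each of its profiles has a move that stays in $\mathcal K$ and lowers $\Psi$ by at least $\kappa$.

Such a move changes the profile, so it is not made by the previous mover. It therefore has probability at least $L$. With $N=\lceil2n^2M^2/\kappa\rceil$, every visit to $\mathcal K$ is followed by entry into $\mathcal U$ within $N$ steps with conditional probability at least $L^N$.

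**Step 4. The set $\mathcal K$ is visited infinitely often.**

Almost surely, every agent moves infinitely often, so the profile eventually stays in $[0,M]^n$. Suppose the total stayed below $1$ from some time on. After a move with input $w$, the next fresh move would have input at least $\sqrt w$, or at least $a$ if $w=0$. The inputs would then tend to $1$. This contradicts $S_i(w)\ge2\sqrt w$.

Steps 3 and 4 show that $\mathcal U$ is reached almost surely. ∎

## 7. The discounted-sum dynamics

The upper bound in [G] rests on the following process on $\mathbb R^n$. A coordinate $i$ is selected, an adversary picks $\beta\in[0,B]$ for a fixed $B<1$, and $z_i$ is replaced by $-\beta\sum_{j\ne i}z_j$.

Ghosh proves a convergence time of order $(\log n)/L^2$, times a logarithmic accuracy factor. He suggests that $(\log n)/L$ should suffice, and he lists near-linear dependence on $n$ as an open problem. The suggestion is true for uniform selection and false for general $L$-fair rules. In particular, Theorem 1 cannot be obtained just by improving his general bound for this process.

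**Theorem 5.**

(a) Under uniform selection and against any adaptive adversary, with probability at least $1-\delta$ we have $\|z_t\|_1\le\epsilon$ for all
$$t\ge\frac n{1-B}\ln\frac{2n\|z_0\|_1^2}{\epsilon^2\delta}.$$

(b) Let $B=1/2$, $L=1/(2n)$, and let $n$ be large. There are a start with $\|z_0\|_1=2$, an $L$-fair rule and an adversary such that, with probability at least $1/2$, $\|z_t\|_1\ge1/2$ for all $t\le cn^2/\log^3n$.

*Proof.* (a) Let $\sigma=\sum_iz_i$ and $Q=\|z\|_2^2+B\sigma^2$. For $0\le\beta\le B$, we have $\beta^2+B(1-\beta)^2\le B$. Updating coordinate $i$ therefore changes $Q$ by
$$\big(\beta^2+B(1-\beta)^2\big)(\sigma-z_i)^2-z_i^2-B\sigma^2\le-2B\sigma z_i-(1-B)z_i^2.$$
The average of the right side over $i$ is
$$-\frac{2B\sigma^2+(1-B)\|z\|_2^2}n\le-\frac{1-B}nQ.$$
So $Q_t$ is a nonnegative supermartingale with $\mathbb EQ_T\le2\|z_0\|_1^2e^{-(1-B)T/n}$. The maximal inequality gives
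$$\Pr\Big(\sup_{t\ge T}Q_t>\epsilon^2/n\Big)\le n\,\mathbb EQ_T/\epsilon^2.$$
Since $\|z\|_1^2\le nQ$, the claim follows.

(b) Put $k=\lceil2\log_2n\rceil$ and $T=\lfloor n^2/(8k^3)\rfloor$. Take two disjoint blocks of $k$ coordinates. Start with value $1/k$ on one block, $-1/k$ on the other, and $0$ elsewhere. Outside the blocks, always use $\beta=0$, so those coordinates stay zero.

At each step, with probability $1/2$ select a uniformly random coordinate, and otherwise select a *planned* coordinate. This rule is $L$-fair. Call a uniform selection that lands in a block a *hit*. A hit has probability $k/n$ per step.

While idle, plan a coordinate outside the blocks. When a block is hit, use $\beta=0$ and begin to *repair* that block: plan each of its coordinates once with $\beta=0$, and then each once with $\beta=1/2$. Then become idle again. Declare failure if a hit occurs during a repair.

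Suppose the other block has sum $S$. The first half of an undisturbed repair makes the total equal to $S$. Each move of the second half halves the total. So the repaired block ends with sum $-(1-2^{-k})S$, and the other block is untouched. Up to time $T$ and before failure, some block therefore has a sum of absolute value at least $(1-n^{-2})^T\ge1/2$.

During a repair, the probability that a hit precedes the next planned move is at most $2k/n$. So a repair fails with probability at most $4k^2/n$. The expected number of repairs begun by time $T$ is at most $Tk/n$. Hence the failure probability is at most $4k^3T/n^2\le1/2$.

This strategy uses memory, whereas [G] lets the choices depend only on $(t,z_t)$. The horizon is finite, and each step offers finitely many choices of planned coordinate and of $\beta\in\{0,1/2\}$. By backward induction, some strategy depending only on the time, the state and (for $\beta$) the selected coordinate keeps $\|z_t\|_1\ge1/2$ through time $T$ with at least the same probability. ∎

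## 8. What remains open

Theorems 1 and 2 determine the worst-case convergence time under random selection. For optimal schedules, a factor $O(\log n)$ remains between the upper and lower bounds. I do not claim that the thresholds $4/3$ in Theorem 1 and $1/2$ in Theorem 4 are optimal. Theorem 4 gives no explicit bound on the time before geometric convergence begins.
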